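# A short proof that non-linear self-conformal measures dissonate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pyörälä proved that a totally non-linear self-conformal measure $\mu$ on $\mathbb R^d$ which does not lie on a hypersurface satisfies $\dim(\mu*\nu)=\min\{d,\dim\mu+\dim\nu\}$ for every tangent-regular measure $\nu$. We give a short, elementary proof of the full theorem. It combines a martingale argument, a second-moment estimate and a count of dyadic cubes. It uses no entropy, no ergodic decomposition, no structure theory of tangent distributions and no spectral gap.

## 1. Introduction

### The theorem

Let $U=(-1,1)^d$ and $G=\{rO: r>0,\ O\in O(d)\}$. A *conformal map of $U$* is an injective $C^1$ map $f$ with $\overline{f(U)}\subset U$ and with Hölder continuous derivative $Df:U\to G$. A $C^1$ map on a domain with derivative in $G$ is holomorphic or antiholomorphic if $d=2$. By Liouville's theorem, it is Möbius if $d\ge3$.

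A *conformal iterated function system* is a finite family $\Phi=\{f_i\}$ of conformal maps of $U$ with $\rho:=\max_i\sup_U\|Df_i\|<1$. It is *totally non-linear* if there is no conformal map $g$ of $U$ for which all the maps $gf_ig^{-1}$ are affine. A *self-conformal measure* is a probability measure satisfying $\mu=\sum_i p_i\,f_i\mu$, where $p_i>0$, $\sum_i p_i=1$, and $f\mu$ denotes the push-forward. No separation condition is assumed.

We write $\dim$ for the lower Hausdorff dimension of a measure, that is, the essential infimum of its lower local dimension. For a Borel probability measure $\nu$ on $\mathbb R^d$ and $y\in\operatorname{spt}\nu$, put
$$\nu_{y,t}(E)=\frac{\nu(y+2^{-t}E)}{\nu(y+2^{-t}[-1,1]^d)},\qquad E\subset[-1,1]^d .$$
The *tangent distributions* of $\nu$ at $y$ are the weak-$*$ accumulation points of $\frac1T\int_0^T\delta_{\nu_{y,t}}\,dt$ as $T\to\infty$. The measure $\nu$ is *tangent-regular* if, for $\nu$-almost every $y$ and every tangent distribution $P$ at $y$, we have $\dim\eta=\dim\nu$ for $P$-almost every $\eta$. Ahlfors-regular measures and self-conformal measures are examples [P].

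**Theorem** (Pyörälä [P, Theorem 1.2]). *Let $\mu$ be a self-conformal measure for a totally non-linear conformal iterated function system $\Phi$ on $\mathbb R^d$. Suppose that one of the following holds:*

1. *$d=1$ and $\Phi$ is real-analytic;*
2. *$d=2$ and $\mu$ is not supported on an analytic curve;*
3. *$d\ge3$ and $\mu$ is not supported on an affine hyperplane or a sphere.*

*Then for every tangent-regular measure $\nu$ on $\mathbb R^d$,*
$$\dim(\mu*\nu)=\min\{d,\dim\mu+\dim\nu\}.$$

As in [P], the preimage of a line under a conformal map counts as an analytic curve, whether or not it is connected. Section 6 shows that the theorem needs this convention.

### Previous work

Dimension formulas for sums of dynamically defined Cantor sets were proved by Moreira [M] and Peres–Shmerkin [PS] on the line, and by Moreira–Zamudio [MZ] in the plane. Convolutions on the line were treated, under arithmetic hypotheses, by Hochman–Shmerkin [HS], Hochman [H] and Bárány–Käenmäki–Pyörälä–Wu [BKPW].

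To my knowledge, the only previous proof of the theorem above is Pyörälä's. It relies on:

- Hochman's theory of fractal distributions and their ergodic components [H];
- the entropy analysis of tangents of overlapping self-conformal measures in [BKPW];
- the projection and semicontinuity theorems of [HS];
- the López–Moreira projection theorem [LM];
- an analysis of closed subgroups of $G$.

More recently, Algom, Rodriguez Hertz and Wang [ARW3] proved that $\mu*\nu$ is even absolutely continuous when $d=1$, $\dim\mu+\dim\nu>1$, the system is not $C^2$-conjugate to a linear one, and $\nu$ is self-conformal or Ahlfors-regular. Their method uses exponentially fast equidistribution of derivatives, of the kind obtained from spectral gaps in [ARW1, ARW2].

### What is new

The contribution of this paper is a proof that uses none of these results. It has three steps.

1. At a given scale, the cylinders of $\mu$ are as well spread as randomly scaled and rotated copies, up to a constant factor (Section 3). No rate is needed, so a bounded martingale suffices.
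2. A randomly scaled and rotated copy of $\mu$, convolved with a tangent of $\nu$, gives little mass to sparse sets (Section 4).
3. The dyadic cubes on which $\mu*\nu$ decays too slowly form sparse sets. A typical point therefore visits them rarely (Section 5).

We never take tangents of $\mu$ or of $\mu\times\nu$. We condition on the symbolic coding instead, so overlaps play no role.

The lower bound uses only textbook facts. The easy upper bound uses, as in [P], the theorem of Feng and Hu [FH] that every self-conformal measure is exact-dimensional: its local dimension exists and equals $\dim\mu$ almost everywhere.

Several ideas are borrowed. Deducing a renewal theorem from a Liouville property goes back to Feller [F] and Kesten [Ke], and the use of martingale increments in Lemma 2 follows Guivarc'h–Raugi [GR]. Lemma 1 is a first-order substitute for [P, Proposition 3.1], and its blow-up step is Käenmäki's [Kä]. Lemma 4 is Kaufman's energy argument [Ka]; compare [LM]. Section 5 is a counting version of the local entropy averages of [HS].

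## 2. Notation and bounded distortion

Implicit constants depend only on $d$ and $\Phi$. For a finite word $w=i_1\dots i_n$, possibly empty, put $f_w=f_{i_1}\circ\dots\circ f_{i_n}$ and $p_w=p_{i_1}\cdots p_{i_n}$. Let $\omega$ be an infinite word with independent letters of law $(p_i)$, and let $\omega|n$ be its prefix of length $n$. Then $X=\lim_n f_{\omega|n}(0)$ has law $\mu$.

Let $K=\operatorname{spt}\mu$. If $K$ is a point, the theorem is trivial. We assume it is not, so that $K$ is infinite.

Fix a closed cube $V\subset U$, centred at $0$, whose interior contains every $\overline{f_i(U)}$. Give $G$ the bi-invariant metric
$$d_G(rO,r'O')=|\log(r/r')|+\|O-O'\|.$$
Let $\mathcal X$ be the set of $C^1$ maps $g:V\to\mathbb R^d$ with derivative in $G$, and put
$$\operatorname{dist}(g,g')=\max_V d_G(Dg,Dg'),\qquad \lambda(g)=\max_V\|Dg\|,\qquad \hat g=\frac{g-g(0)}{\lambda(g)} .$$
This makes $\mathcal X$ a separable pseudometric space, in which maps differing by a constant are at distance zero. For $B\in G$, the map $g\mapsto Bg$ is an isometry. The maps $g\mapsto gf_i$ and $\log\lambda$ are $1$-Lipschitz, and $\lambda(gf_i)\le\rho\lambda(g)$.

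We recall the usual distortion estimates. Let $\tau$ be a common Hölder exponent of the $Df_i$. The chain rule gives
$$d_G\big(Df_w(x),Df_w(x')\big)\lesssim\sum_{k\ge0}(\rho^k|x-x'|)^\tau\lesssim|x-x'|^\tau\qquad(x,x'\in V).\tag{1}$$
Hence there is $\rho_0\in(0,1)$ with $\lambda(f_{wi})\ge\rho_0\lambda(f_w)$ for all $w$ and $i$. By Arzelà–Ascoli, the $C^1$ closure $\mathcal H$ of the set of all $\hat f_w$ is a compact subset of $\mathcal X$, and its members have Hölder derivatives. Moreover,
$$|h(x)-h(x')|\gtrsim|x-x'|\qquad(h\in\mathcal H,\ x,x'\in V).\tag{2}$$
It suffices to check this for $h=\hat f_w$. When $|x-x'|$ is below a fixed threshold, it follows from (1) by integrating along the segment. In general, split off a bounded number of final letters of $w$. They form one of finitely many bi-Lipschitz maps, and they either exhaust $w$ or bring $x,x'$ within the threshold.

Every $h\in\mathcal H$ is real-analytic in $\operatorname{int}V$. This is automatic for $d\ge2$. For $d=1$, estimate (1) also holds on a complex neighbourhood of $V$, and Montel's theorem applies.

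The preimage in $\operatorname{int}V$ of an affine hyperplane under $h\in\mathcal H$ is contained in a point if $d=1$, in an analytic curve if $d=2$, and in a sphere or hyperplane if $d\ge3$. Our hypotheses therefore give:
$$\text{for every }h\in\mathcal H,\text{ the set }h(K)\text{ lies in no affine hyperplane.}\tag{3}$$

## 3. A renewal inequality

Non-linearity is used only in the following lemma.

**Lemma 1.** *Let $h\in\mathcal H$ and $F_i=hf_ih^{-1}$. Suppose that $\psi:G\to\mathbb R$ is continuous and that $\psi(B\,DF_i(z))=\psi(B)$ for all $B\in G$, all $i$ and all $z\in h(K)$. Then $\psi$ is locally constant.*

*Proof.* First, some $F=F_i$ is not affine. Otherwise $\tilde h=F_1^{-1}hf_1$ would extend $h$ to $U$, and $\tilde hf_i=F_i\tilde h$ would hold on $U$ by analyticity. A small scalar multiple of $\tilde h$ would then contradict total non-linearity.

Next, if a $C^1$ function $\phi:\operatorname{int}V\to\mathbb R$ is constant on $K$, then $D\phi=0$ on $K$. Indeed, given $x\in K$, choose words $w$ of increasing length such that $x\in f_w(K)$ and $\hat f_w\to h_0\in\mathcal H$. For $a,b\in K$,
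$$0=\frac{\phi(f_w(a))-\phi(f_w(b))}{\lambda(f_w)}\longrightarrow D\phi(x)\big(h_0(a)-h_0(b)\big).$$
By (3), $D\phi(x)=0$.

Convolution on the left with a smooth approximate identity preserves the hypothesis on $\psi$, so we may assume that $\psi$ is smooth. Apply the previous paragraph to $\phi(x)=\psi(B\,DF(h(x)))$, and then replace $B$ by $B\,DF(z)^{-1}$. We obtain $D\psi(B)[BT]=0$ for every $B\in G$ and every matrix
$$T=DF(z)^{-1}\,\partial_eDF(z),\qquad z\in h(K),\ e\in\mathbb R^d.$$
The tangent space of $G$ at $B$ is $B(\mathbb RI\oplus\mathfrak{so}(d))$, where $\mathfrak{so}(d)$ denotes the skew-symmetric matrices. So it suffices to show that the matrices $T$ span $\mathbb RI\oplus\mathfrak{so}(d)$.

If $d\le2$, then $T$ is multiplication by the real or complex number $eF''(z)/F'(z)$, with $\overline F$ in place of $F$ in the antiholomorphic case. The analytic function $F''$ is not identically zero, so it does not vanish on all of the infinite compact set $h(K)$. This settles the case $d\le 2$.

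If $d\ge3$, then $F(z)=b+A(z-a)/|z-a|^2$ for some $A\in G$ and $a,b\in\mathbb R^d$. With $\xi=z-a$ we have $DF(z)=|\xi|^{-2}A(I-2\xi\xi^{\mathsf T}/|\xi|^2)$, and differentiating gives
$$-\tfrac12|\xi|^2\,T=\langle\xi,e\rangle I+e\xi^{\mathsf T}-\xi e^{\mathsf T}.$$
The right side is bilinear in $(\xi,e)$, and the vectors $\xi\in h(K)-a$ span $\mathbb R^d$ by (3). So the span of the matrices $T$ contains the right side for all $\xi,e\in\mathbb R^d$. Taking standard basis vectors gives $I$ and a basis of $\mathfrak{so}(d)$. ∎

Let $G^0$ be the identity component of $G$.

**Lemma 2.** *Let $u:\mathcal X\to\mathbb R$ be bounded and Lipschitz, with $u(g)=\sum_ip_iu(gf_i)$ for all $g$. Then $u(Bg)=u(g)$ for all $g\in\mathcal X$ and $B\in G^0$.*

*Proof.* Fix $g$. For each $B\in G$, the sequence $M_n=u(Bgf_{\omega|n})$ is a bounded martingale. It converges almost surely to a limit $\psi_\omega(B)$, and $\mathbb E\,\psi_\omega(B)=u(Bg)$. For a word $v$ of length $k$,
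$$p_v\sum_n\mathbb E\big(u(Bgf_{\omega|n}f_v)-M_n\big)^2\le\sum_n\mathbb E(M_{n+k}-M_n)^2=\sum_n\big(\mathbb EM_{n+k}^2-\mathbb EM_n^2\big)<\infty .$$
Apply this to a countable dense set of $B$ and use that $u$ is Lipschitz. We find that, almost surely, $\psi_\omega$ is a Lipschitz function on $G$ and
$$u(Bgf_{\omega|n}f_v)\to\psi_\omega(B)\qquad\text{for all }B\in G\text{ and all words }v.$$
It suffices to show that $\psi_\omega$ is locally constant for each such $\omega$.

Pass to a subsequence along which $\hat f_{\omega|n}\to h\in\mathcal H$. Put $r_n=\lambda(f_{\omega|n})$ and $A=Dg(X)$. The sets $f_{\omega|n}(V)$ shrink to $X$, so $\operatorname{dist}(gf_{\omega|n},r_nAh)\to0$. Hence
$$\psi(B):=\psi_\omega(BA^{-1})=\lim_nu(r_nBhf_v)\qquad\text{for all }B\text{ and }v.$$

Let $F_i=hf_ih^{-1}$ and $z\in h(K)$, and take a word $v$ with $z\in hf_v(V)$. Use the last formula once with the word $iv$ and once with $v$. Since $hf_{iv}=F_ihf_v$, we get
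$$|\psi(B)-\psi(B\,DF_i(z))|\le\operatorname{Lip}(u)\operatorname{dist}\big(F_ihf_v,\,DF_i(z)hf_v\big)=\operatorname{Lip}(u)\max_{z'\in hf_v(V)}d_G\big(DF_i(z'),DF_i(z)\big).$$
The right side tends to $0$ as the length of $v$ grows. By Lemma 1, $\psi$ is locally constant, and hence so is $\psi_\omega$. ∎

Let $W=\{B\in G:\rho_0/2\le\|B\|\le2\}$ and $W^0=W\cap G^0$. Let $dB$ be Haar measure on $G$, normalised so that $W^0$ has measure $1$.

**Lemma 3.** *There is $C_0=C_0(\Phi)$ such that, for all $\Lambda,\varepsilon>0$, some $r_0\ge1$ has the following property. Let $\varphi:\mathcal X\to[0,1]$ be $\Lambda$-Lipschitz and vanish outside $\{\rho_0/2\le\lambda\le2\}$. If $g=rf_w$ with $r>0$ and $\lambda(g)\ge r_0$, then*
$$R\varphi(g):=\sum_vp_v\,\varphi(gf_v)\le C_0\sup_{h\in\mathcal H}\int_W\varphi(Bh)\,dB+\varepsilon ,$$
*where the sum is over all finite words.*

*Proof.* For every $g\in\mathcal X$ we have $R\varphi(g)=\mathbb E\sum_{k\ge0}\varphi(gf_{\omega|k})$. Each step multiplies $\lambda(gf_{\omega|k})$ by at most $\rho$, so only $O(1)$ terms of this sum are non-zero. Thus $R\varphi$ is bounded by $O(1)$ and is $O(\Lambda)$-Lipschitz.

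For $g=rf_w$ we also have
$$\int_{W^0}R\varphi(Bg)\,dB\le C_0\sup_{h\in\mathcal H}\int_W\varphi(Bh)\,dB .\tag{4}$$
Indeed, for each $\omega$ only $O(1)$ values of $k$ contribute. Each $gf_{\omega|k}$ is, up to an additive constant, a positive multiple of a member of $\mathcal H$, and the invariance of $dB$ absorbs the multiple.

Suppose that no $r_0$ works. Then there are functions $\varphi_j$ as in the statement, numbers $r_j\to\infty$ and maps $h_j\in\mathcal H$ such that, by (4), the functions $u_j(g)=R\varphi_j(r_jg)$ satisfy
$$u_j(h_j)\ge\int_{W^0}u_j(Bh_j)\,dB+\varepsilon .$$
The $u_j$ are uniformly bounded and uniformly Lipschitz on the separable space $\mathcal X$. Passing to a subsequence, we may assume that $u_j\to u$ pointwise and $h_j\to h$. Then $u(h)\ge\int_{W^0}u(Bh)\,dB+\varepsilon$.

On the other hand,
$$u_j(g)=\varphi_j(r_jg)+\sum_ip_iu_j(gf_i),$$
and for fixed $g$ the first term vanishes when $j$ is large. So Lemma 2 applies to $u$ and gives $u(Bh)=u(h)$ for $B\in W^0$. This is a contradiction. ∎

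## 4. Sparse sets have small mass

Fix $s$ with $0<s<\min\{d,\dim\mu+\dim\nu\}$. If there is no such $s$, the lower bound in the theorem is trivial.

For a finite measure $\sigma$ and an integer $m\ge1$, define
$$c_m(\sigma)=\sup_{S}\int\max_{a\in S}\big(1-2^m|z-a|\big)_+\,d\sigma(z),$$
where $S$ ranges over the non-empty subsets of $\mathbb R^d$ with at most $2^{sm}$ points. This is a smoothed version of the largest mass that $2^{sm}$ balls of radius $2^{-m}$ can carry. It has three properties.

**(a)** It is translation invariant. On probability measures it is $2^m$-Lipschitz for the $1$-Wasserstein metric, because each integrand is $2^m$-Lipschitz.

**(b)** If $C\ge1$, a union of at most $C2^{sm}$ balls of radius $2^{-m-1}$ has $\sigma$-mass $\lesssim C\,c_m(\sigma)$. To see this, divide the centres into $O(C)$ admissible sets $S$.

**(c)** We have $c_m(\sigma)^2\lesssim2^{sm}\,(\sigma\times\sigma)\{|z-z'|\le\sqrt d\,2^{-m}\}$. This follows from Cauchy–Schwarz, since each integrand is supported on $O(2^{sm})$ dyadic cubes of side $2^{-m}$.

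For a probability measure $\eta$ on $[-1,1]^d$, put
$$\kappa_m(\eta)=\sup_{h\in\mathcal H}\int_Wc_m\big((Bh\mu)*\eta\big)\,dB .$$
The functions $\kappa_m$ are uniformly bounded, and each is weak-$*$ continuous by (a).

**Lemma 4.** *If $\dim\eta\ge\dim\nu$, then $\kappa_m(\eta)\to0$ as $m\to\infty$.*

*Proof.* Choose $q\in(0,1)$ so that $\alpha=q\dim\mu$ and $\beta=q\dim\nu$ satisfy $s<\alpha+\beta\le d$. Powers with exponent zero are read as $1$. The $\alpha$-potential of $\mu$ is finite $\mu$-almost everywhere, and the $\beta$-potential of $\eta$ is finite $\eta$-almost everywhere. So for each $\varepsilon>0$ there are restrictions $\mu',\eta'$ of $\mu,\eta$, each of mass at least $1-\varepsilon$, with
$$J:=\iint\frac{d\mu'(x)\,d\mu'(x')}{|x-x'|^{\alpha}}\iint\frac{d\eta'(y)\,d\eta'(y')}{|y-y'|^{\beta}}<\infty .$$

Let $\delta=2^{-m}$. For $a,b\in\mathbb R^d$,
$$\int_W\mathbf 1\{|Ba+b|\le\sqrt d\,\delta\}\,dB\lesssim\Big(\frac{\delta}{\max\{\delta,|a|,|b|\}}\Big)^d\le\frac{\delta^{\alpha+\beta}}{|a|^\alpha|b|^\beta}.$$
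Indeed, the integral vanishes unless $|b|\lesssim\max\{\delta,|a|\}$. For $a\neq0$, the image of $dB|_W$ under $B\mapsto Ba$ has density $O(|a|^{-d})$.

Take $a=h(x)-h(x')$ and $b=y-y'$. By (c), (2) and Fubini's theorem,
$$\int_Wc_m\big((Bh\mu')*\eta'\big)^2\,dB\lesssim J\,\delta^{\alpha+\beta-s}\qquad(h\in\mathcal H).$$
The right side tends to $0$ and does not depend on $h$. Restoring the discarded mass increases $c_m$ by at most $2\varepsilon$. Hence $\limsup_m\kappa_m(\eta)\lesssim\varepsilon$. ∎

**Lemma 5.** *For each $m$ there is $r_0=r_0(m)\ge1$ with the following property. Let $g=rf_w$ with $r>0$ and $\lambda(g)\ge r_0$, and let $\eta$ be any probability measure on $[-1,1]^d$. Let $C\ge1$, and let $E$ be a Borel set whose intersection with each unit ball can be covered by at most $C2^{sm}$ balls of radius $2^{-m-1}$. Then*
$$(g\mu*\eta)(E)\lesssim C\big(\kappa_m(\eta)+1/m\big).$$

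*Proof.* Fix a Lipschitz function $\chi:\mathbb R\to[0,1]$ which equals $1$ on $[\rho_0,1]$ and vanishes outside $[\rho_0/2,2]$. Define
$$\varphi(g')=\chi(\lambda(g'))\,c_m(g'\mu*\eta),\qquad g'\in\mathcal X.$$
If $\lambda(g'),\lambda(g'')\le2$, then after a translation $|g'-g''|\lesssim\operatorname{dist}(g',g'')$ on $V$. So by (a), $\varphi$ is $O(2^m)$-Lipschitz, uniformly in $\eta$. Take $r_0$ from Lemma 3 with $\varepsilon=1/m$.

We have $\mu=\sum_vp_vf_v\mu$, where $v$ runs over the words that are minimal, in the prefix order, subject to $\lambda(gf_v)\le1$. For these words $\lambda(gf_v)\ge\rho_0$, and the support of $gf_v\mu*\eta$ has diameter $O(1)$. By (b),
$$(gf_v\mu*\eta)(E)\lesssim C\varphi(gf_v).$$
Summing with weights $p_v$ gives $(g\mu*\eta)(E)\lesssim C\,R\varphi(g)$. Now apply Lemma 3. ∎

## 5. Proof of the theorem

Put $\theta=\mu*\nu$. Writing $\mathbb B$ for balls, we have
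$$\theta(\mathbb B(x+y,2r))\ge\mu(\mathbb B(x,r))\,\nu(\mathbb B(y,r)).$$
Since $\mu$ is exact-dimensional, this gives $\dim\theta\le\min\{d,\dim\mu+\dim\nu\}$. It remains to prove $\dim\theta\ge s$.

Let $Y$ have law $\nu$ and be independent of $\omega$, so that $Z=X+Y$ has law $\theta$. Let $Q_n(z)$ be the half-open dyadic cube of side $2^{-n}$ containing $z$, and let $5Q$ be the concentric fivefold enlargement of a cube $Q$. Put
$$I_n=-\log_2\theta(Q_n(Z)).$$
By the mass distribution principle, it suffices to show that $\liminf_N I_N/N\ge s$ almost surely.

We use the following form of the law of large numbers. If $(\mathcal F_n)$ is a filtration, $k\ge1$ is fixed and $A_n\in\mathcal F_{n+k}$, then
$$\frac1N\sum_{n=1}^N\big(\mathbf 1_{A_n}-\mathbb P(A_n\mid\mathcal F_n)\big)\to0\quad\text{almost surely.}\tag{5}$$
This holds because the terms in each residue class modulo $k$ are bounded martingale differences.

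**Step 1: comparing dyadic and centred cubes.** Translating $\nu$ changes neither the hypothesis nor the conclusion. By Borel's normal number theorem and Fubini's theorem, we may therefore assume that the coordinates of $Y$ are almost surely normal in base $2$. Put
$$\Delta_n=\nu(5Q_n(Y))/\nu(Q_n(Y)).$$
We claim that for each $M\ge1$, almost surely,
$$\limsup_N\frac1N\#\{n\le N:\Delta_n>M\}\le 5^d/M.\tag{6}$$

Fix $k$. Given $Q_{n-k}(Y)=Q'$, the probability that $\Delta_n>M$ and $5Q_n(Y)\subset Q'$ is at most
$$\sum_{Q:\,5Q\subset Q'}\frac{\nu(5Q)}{M\nu(Q')}\le\frac{5^d}M,$$
where $Q$ runs over dyadic cubes of side $2^{-n}$. By (5), the set of such $n$ has upper density at most $5^d/M$. By normality, the set of $n$ with $5Q_n(Y)\not\subset Q_{n-k}(Y)$ has upper density at most $4d\,2^{-k}$. Letting $k\to\infty$ proves (6).

**Step 2: heavy cubes.** Fix $m$, and let
$$E_n=\{z:\theta(Q_{n+m}(z))>2^{-sm}\,\theta(Q_n(z))\}.$$
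Inside each dyadic cube of side $2^{-n}$, the set $E_n$ consists of at most $2^{sm}$ dyadic cubes of side $2^{-n-m}$.

The sequence $I_n$ is non-negative and non-decreasing, so $\sum_{n=1}^{N-m}(I_{n+m}-I_n)\le mI_N$. Whenever $Z\notin E_n$, we have $I_{n+m}-I_n\ge sm$. Therefore
$$I_N\ge s\big(N-m-\#\{n\le N:Z\in E_n\}\big).\tag{7}$$

**Step 3: heavy cubes are rarely visited.** Let $w_n$ be the shortest prefix of $\omega$ with $\lambda(f_{w_n})\le2^{-n}$. It is empty for $n\le0$, and $\lambda(f_{w_n})\ge\rho_02^{-n}$ for $n\ge0$. Choose an integer $L\ge1$ with $\rho_02^{L-1}\ge r_0(m)$.

Let $\mathcal F_n$ be generated by $w_{n-L}$ and $Q_n(Y)$. These $\sigma$-algebras increase with $n$. Given $\mathcal F_n$, the points $X$ and $Y$ are independent. Their conditional laws are $f_{w_{n-L}}\mu$ and the normalised restriction of $\nu$ to $Q_n(Y)$.

Let $A_n$ be the event that $f_{w_{n+m}}(V)+Q_{n+m}(Y)$ meets $E_n$. Let $E_n^+$ be the closed $3\sqrt d\,2^{-n-m}$-neighbourhood of $E_n$. Then
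$$A_n\in\mathcal F_{n+m+L},\qquad\{Z\in E_n\}\subset A_n\subset\{Z\in E_n^+\}.$$

Let $n\ge L$ and $t\in[n-1,n]$, and write $y$ for the value of $Y$. We have
$$Q_n(y)\subset y+2^{-t}[-1,1]^d\subset5Q_n(y).$$
So the map $z\mapsto2^t(z-y)$ sends the normalised restriction of $\nu$ to $Q_n(y)$ to a measure bounded by $\Delta_n\nu_{y,t}$. The map $g=2^tf_{w_{n-L}}$ and the set $E=2^t(E_n^+-y)$ satisfy the hypotheses of Lemma 5 with $C=O(1)$. Hence
$$\mathbb P(A_n\mid\mathcal F_n)\le\Delta_n\,(g\mu*\nu_{y,t})(E)\lesssim\Delta_n\big(\kappa_m(\nu_{y,t})+1/m\big).$$

When $\Delta_n\le M$, average this bound over $t\in[n-1,n]$. When $\Delta_n>M$, bound the probability by $1$. By (5) and (6), almost surely, as $N\to\infty$,
$$\frac1N\#\{n\le N:Z\in E_n\}\lesssim\frac1M+M\Big(\frac1N\int_0^N\kappa_m(\nu_{Y,t})\,dt+\frac1m\Big)+o(1).\tag{8}$$

**Step 4: conclusion.** Almost surely, (7) and (8) hold for all positive integers $m$ and $M$, and $Y$ satisfies the condition in the definition of tangent-regularity. Fix such an outcome.

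Choose $N_j\to\infty$ along which $I_N/N$ tends to its lower limit. By compactness, we may also assume that $\frac1{N_j}\int_0^{N_j}\delta_{\nu_{Y,t}}\,dt$ converges to a tangent distribution $P$. Neither choice depends on $m$ or $M$. Since $\kappa_m$ is continuous, (7) and (8) give
$$\liminf_N\frac{I_N}N\ge s-O\Big(\frac1M+M\int\kappa_m\,dP+\frac Mm\Big).$$
By tangent-regularity, Lemma 4 and bounded convergence, $\int\kappa_m\,dP\to0$. Letting first $m\to\infty$ and then $M\to\infty$, we obtain $\liminf_NI_N/N\ge s$.

Thus $\dim\theta\ge s$ for every $s<\min\{d,\dim\mu+\dim\nu\}$, and the theorem follows. ∎

## 6. A remark on analytic curves

The theorem would be false if hypothesis 2 excluded only connected curves. Let $h(z)=e^{2z}$ on $U\subset\mathbb C$. For small $\varepsilon>0$, put
$$F_+(\zeta)=i+\varepsilon\zeta,\qquad F_-(\zeta)=-i+\varepsilon\zeta+\varepsilon^2\zeta^3,\qquad f_\pm=h^{-1}F_\pm h.$$
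A conformal change of coordinates that keeps $F_+$ affine has $F_+$-invariant derivative, so it is itself affine and leaves $F_-$ non-affine. Hence $\{f_+,f_-\}$ is totally non-linear.

Both $F_\pm$ preserve the imaginary axis. So $K$ consists of two Cantor sets, one on each of the lines $\operatorname{Im}z=\pm\pi/4$, and it lies on no connected analytic curve. The system is strongly separated, so $\dim\mu>0$. Yet if $\nu$ is length measure on a horizontal unit segment, then
$$\dim(\mu*\nu)=1<\min\{2,\dim\mu+\dim\nu\}.$$
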